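\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bOne}{\mathbf{1}}
\newcommand{\In}{{\rm In}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\tail}{{\rm tail}}
\newcommand{\head}{{\rm head}}
\newcommand{\Call}{\mathsf{C}}
\newcommand{\Clin}{\mathsf{C}_{\rm lin}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Linear Network Coding for Secure Computation of the Sum and Its Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
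\maketitle

\begin{abstract}
We study secure network function computation, in which a sink node computes the sum of several source messages while a wiretapper, who reads any $r$ links, must learn nothing about a prescribed security function. Guang, Bai and Yeung introduced this problem and gave upper and lower bounds on its capacity, which do not meet in general. In this paper, we first determine the capacity of linear codes exactly, for every directed acyclic network, every $r$, every finite field and every linear security function. The formula is a minimum over assignments of subspaces to the nodes. We then determine the capacity of unrestricted codes under target-function security in every network, and under source security in every network with two sources. Finally, we show that linear codes are not optimal for source security in general: in a family of networks with linear capacity $3/2$, nonlinear codes with zero error and perfect secrecy approach rate $2$.
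\end{abstract}

\begin{IEEEkeywords}
Linear network coding, secure network function computation, sum networks, wiretap networks, non-commutative rank
\end{IEEEkeywords}

\section{Introduction}
In network function computation, messages are generated at $s$ source nodes and a sink node asks only for a function of them \cite{AFKZ11}. The basic example is the sum over a finite field. Transposing a linear multicast code for the reverse network gives a code for the sum \cite{KEHM04,Ram08}. As a result, the sum can be computed $h$ times per use of the network, where $h$ is the smallest size of a cut between a source and the sink, and no code does better.

Guang, Bai and Yeung \cite{GBY24,BGY25} combined this problem with the wiretap network of Cai and Yeung \cite{CY11}. A wiretapper reads any $r$ links, and the sources may use private random keys. Under \emph{source security} \cite{GBY24} the wiretapper must learn nothing about the messages. Under \emph{target-function security} \cite{BGY25} it must learn nothing about their sum. The central problem of both papers is to determine the best rate, called the \emph{secure computing capacity}. With one source the answer is $\max\{h-r,0\}$. With several sources it can be larger, because the randomness of one source can hide the message of another.

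For each notion of security, these papers prove the lower bound $h-r$ and a cut-set upper bound. Xu, Chen and Ge \cite{XCG26} recently extended the bounds and the code construction to vector linear security functions, and improved the upper bound for source security. Zhou and Fu \cite{ZF26} gave an upper bound for arbitrary functions and constructions for vector linear ones. These bounds meet in special cases. To our knowledge, the capacity of a general network was not known under either notion of security, even for linear codes.

Our starting point is a construction of Wei, Xu and Ge \cite{WXG24} for a different task, computing the sum in the presence of link errors. They take the coding at the internal nodes from the reverse network, choose a message space that avoids every space spanned by a few errors, and let each source invert its own transfer matrix. We use this design for secrecy. After transposition, a wiretap becomes an error in the reverse network, and a leak becomes an error that changes the decoded messages without being noticed by any receiver. The subspace counting of \cite{WXG24} does not decide when such errors can be excluded, since the $s$ receivers share the same coding coefficients. We decide it with vector codes and the theory of non-commutative rank. Our contributions are as follows:
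\begin{enumerate}
\item In Section~\ref{Sec:bound} we prove a Singleton-like bound for linear codes, in which cuts are replaced by assignments of subspaces to the nodes. In Section~\ref{Sec:code} we show that it is always attained. This determines the linear capacity for all networks and all linear security functions (Theorem~\ref{thm:main}).

\item In Section~\ref{Sec:capacity} we turn to unrestricted codes. We settle the problem of \cite{BGY25}: the capacity under target-function security is $\min\{h,\max\{h_S-r,0\}\}$, where $h_S$ is the smallest size of a cut separating all the sources from the sink. Under source security, we determine the capacity exactly when $s=2$, and within a factor of $s$ in general.

\item In Section~\ref{Sec:nonlinear} we show that, under source security, the linear capacity depends on the characteristic of the field and can be exceeded by nonlinear codes. Thus the linearity assumption in Theorem~\ref{thm:main} cannot be removed. The exact capacity of nonlinear codes under source security remains open for $s\geq 3$.
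\end{enumerate}

\section{Preliminary}\label{Sec:prelim}
\subsection{Secure network function computation model}
A \emph{network} $\cN$ consists of a finite directed acyclic multigraph $(\cV,\cE)$, a set $S=\{\sigma_1,\ldots,\sigma_s\}$ of source nodes without incoming edges, and a sink node $\gamma\notin S$ which can be reached from every node. An edge $e$ goes from $\tail(e)$ to $\head(e)$, and $\In(v)$ and $\Out(v)$ are the sets of edges entering and leaving $v$. Entropies are taken to base $q$, and $a^+\eqdef\max\{a,0\}$.

In a $(k,n)$ \emph{code} over $\F_q$, the source $\sigma_i$ holds a uniform message $M_i\in\F_q^k$ and a key $\Theta_i$, uniform on some finite set. All messages and keys are independent. Each edge $e$ carries a row vector $Y_e\in\F_q^n$. It is a function of $(M_i,\Theta_i)$ if $\tail(e)=\sigma_i$, and a function of $(Y_d:d\in\In(\tail(e)))$ otherwise. The sink must recover $\sum_iM_i$ from its incoming edges, for all values of the messages and keys. The code is \emph{linear} if the keys range over $\F_q$-vector spaces and all encoding functions are $\F_q$-linear.

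A linear security function is described by a nonzero subspace $Z\subseteq\F_q^s$. The code is \emph{secure} if, for every $W\subseteq\cE$ with $|W|\leq r$, the vector $Y_W\eqdef(Y_e:e\in W)$ is independent of
\[\zeta\eqdef\Big(\sum_{i=1}^su_iM_i:\ u\in Z\Big).\]
Source security is the case $Z=\F_q^s$. Target-function security is the case $Z=\spn{\bOne}$, where $\bOne$ is the all-one row vector. The \emph{secure computing capacity} $\Call(\cN,Z,r)$ is the supremum of $k/n$ over all secure codes, and the \emph{linear capacity} $\Clin(\cN,Z,r)$ is the supremum over the secure linear codes.

For $C\subseteq\cE$, let $I_C$ be the set of sources all of whose paths to $\gamma$ meet $C$, and let $D_C$ be the set of sources from which some edge of $C$ can be reached. Denote
\[h\eqdef\min\{|C|:I_C\neq\varnothing\},\qquad h_S\eqdef\min\{|C|:I_C=S\}.\]
Fixing the keys and all messages but one shows that $\Call(\cN,Z,r)\leq h$. The following bounds are known.

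\begin{thm}[{\cite{GBY24,BGY25}}]\label{thm:known}
Let $(C,W)$ range over the pairs with $I_C\neq\varnothing$, $W\subseteq C$ and $|W|\leq r$. Then
\begin{align}
h-r&\leq\Call(\cN,\F_q^s,r)\leq\min\{|C|-|W|:\ D_W\subseteq I_C\},\label{eq:known1}\\
h-r&\leq\Call(\cN,\spn{\bOne},r)\leq\min\{|C|-|W|:\ I_C\not\subseteq D_W\text{ or }I_C=S\}.\label{eq:known2}
\end{align}
\end{thm}

In our examples, a \emph{private link} from a source to a node means a bundle of $3(r+1)$ parallel edges. It carries three symbols per use of the network, each split into $r+1$ random additive shares. The shares on any $r$ edges are independent of the symbols being carried, so private links can be ignored when we check the security of such a code.

\subsection{Non-commutative rank}
Let $\Omega$ be the algebraic closure of $\F_q$. For a linear space $\cB$ of linear maps and a subspace $X$ of their domain, let $\cB(X)$ be the span of $\{Bx:B\in\cB,\ x\in X\}$. We say that $X$ is \emph{shrunk} if $\dim\cB(X)<\dim X$. We will use the following analogue of Hall's theorem.

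\begin{thm}[{\cite{DM17,IQS18}}]\label{thm:ncrank}
Let $\cB$ be a linear space of square matrices over $\Omega$ which has no shrunk subspace. Then for some positive integer $\mu$, the space $\cB\otimes\Omega^{\mu\times\mu}$ contains an invertible matrix.
\end{thm}

Moreover, the existence of a shrunk subspace can be tested in deterministic polynomial time \cite{IQS18}.

\section{A Singleton-Like Bound for Secure Linear Codes}\label{Sec:bound}
In this section, we define the objects that replace cuts and prove the upper bound. Let $H_i\eqdef\{u\in\F_q^s:u_i=0\}$. A \emph{labeling} $U=(U_v:v\in\cV)$ assigns a subspace $U_v\subseteq\F_q^s$ to each node, subject to
\[U_{\sigma_i}\subseteq H_i\quad\text{for }1\leq i\leq s.\]
For two subspaces $A$ and $B$, let
\[\delta(A,B)\eqdef\dim(A+B)-\dim A=\dim B-\dim(A\cap B).\]
The \emph{cost} and the \emph{frontier} of $U$ are
\begin{align*}
c(U)&\eqdef\sum_{e\in\cE}\delta(U_{\tail(e)},U_{\head(e)}),\\
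\partial U&\eqdef\{e\in\cE:\ \bOne\in U_{\tail(e)}+U_{\head(e)}\text{ and }\bOne\notin U_{\tail(e)}\}.
\end{align*}
We let the wiretapper save one unit of cost on each of at most $r$ frontier edges, and define
\[c_r(U)\eqdef c(U)-\min\{r,|\partial U|\}.\]
Every frontier edge costs at least one, so $c(U)\geq|\partial U|$ and $c_r(U)\geq0$. Finally, let
\begin{equation}\label{eq:rho}
\rho(\cN,Z,r)\eqdef\min\Big\{h,\ \min_{U:\ \{0\}\neq U_\gamma\subseteq Z}\frac{c_r(U)}{\dim U_\gamma}\Big\}.
\end{equation}
When $s=1$, a labeling with $U_\gamma\neq\{0\}$ is just a cut, and $\rho=(h-r)^+$. In general, the frontier keeps the following property of a cut.

\begin{lem}\label{lem:frontier}
Suppose that $\bOne\in U_{\tail(e)}+U_{\head(e)}$. Then every path which starts at a source and ends with $e$ contains an edge of $\partial U$.
\end{lem}
\begin{IEEEproof}
Let $f$ be the first edge of the path with $\bOne\in U_{\tail(f)}+U_{\head(f)}$. Its tail is either a source or the head of an earlier edge of the path. In both cases $\bOne\notin U_{\tail(f)}$.
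\end{IEEEproof}

\begin{thm}\label{thm:converse}
Every secure linear $(k,n)$ code satisfies $k/n\leq\rho(\cN,Z,r)$.
\end{thm}
\begin{IEEEproof}
We already know that $k/n\leq h$. Let $U$ be a labeling with $U_\gamma\subseteq Z$. For $u\in\F_q^s$, let $Y_e(u)$ be the vector that $e$ would carry if each source $\sigma_i$ held $(u_iM_i,u_i\Theta_i)$. Then $Y_e(u)$ is linear in $u$, and $Y_e(\bOne)=Y_e$.

For each edge $e$, choose a set $B_e$ which extends a basis of $U_{\tail(e)}$ to a basis of $U_{\tail(e)}+U_{\head(e)}$, with $\bOne\in B_e$ whenever $e\in\partial U$. The list
\[\Gamma\eqdef(Y_e(u):e\in\cE,\ u\in B_e)\]
consists of $c(U)$ vectors of length $n$.

We claim that $\Gamma$ determines $Y_e(u)$ for every $e$ and every $u\in U_{\tail(e)}+U_{\head(e)}$. We argue from upstream to downstream. By linearity, it suffices to consider $u\in U_{\tail(e)}$. If $\tail(e)=\sigma_i$, then $u_i=0$, and so $Y_e(u)=0$. Otherwise, $Y_e(u)$ is a function of the vectors $Y_d(u)$ with $\head(d)=\tail(e)$, which have already been determined. This proves the claim. By applying the decoder, we see that $\Gamma$ determines
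\[\zeta'\eqdef\Big(\sum_iu_iM_i:\ u\in U_\gamma\Big).\]

Take $W\subseteq\partial U$ with $|W|=\min\{r,|\partial U|\}$. Then $Y_W$ is a part of $\Gamma$, and it is independent of $\zeta'$ because $U_\gamma\subseteq Z$. Hence
\[k\dim U_\gamma=H(\zeta'\mid Y_W)\leq H(\Gamma\mid Y_W)\leq n\big(c(U)-|W|\big)=n\,c_r(U).\]
\end{IEEEproof}

\section{Computing the Sum Function Against a Wiretapper}\label{Sec:code}
In this section, we show that the bound of Theorem~\ref{thm:converse} is always attained. As in \cite{WXG24}, the coding scheme has two parts. We describe it over a finite extension $\F$ of $\F_q$.
\begin{enumerate}
\item {\bf Internal coding}. Attach to $\gamma$ an imaginary outgoing edge $*\notin\cE$ for the output, so that $\Out(\gamma)=\{*\}$. Every edge $e$ which does not leave a source, including $*$, carries
\[Y_e=\sum_{d\in\In(\tail(e))}Y_dK_{d,e},\]
where $K_{d,e}\in\F^{n\times n}$ for $e\neq*$ and $K_{d,*}\in\F^{n\times k}$. If $\sigma_i$ sends $X_i\eqdef(Y_e:e\in\Out(\sigma_i))$, then $Y_*=\sum_iX_iF_i$ for some matrices $F_i$, whose entries are polynomials in the entries of the $K_{d,e}$'s.
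\item {\bf Source coding}. The source $\sigma_i$ chooses $X_i$ uniformly at random among the solutions of $X_iF_i=M_i$.
\end{enumerate}
The second part combines the inversion at the sources in \cite{WXG24} with the coset coding of \cite{OW84,ESS12}: all the freedom that remains after the inversion is used as a key. The following example shows how the keys of different sources cooperate.

\begin{example}\label{ex:toy}
Let $t\geq2$, $r=1$ and $Z=\F_q^{t+1}$. The sources are $\sigma_0,\ldots,\sigma_t$. The intermediate nodes are $a,b_1,\ldots,b_t$, and each has one edge to $\gamma$. For $i\geq1$, there are private links from $\sigma_i$ to $a$ and $b_i$, and from $\sigma_0$ to $b_i$. There is also a private link from $\sigma_0$ to $\gamma$. Then $h=2$.

Take $n=t$ and $k=2t-1$. For $i\geq1$, write $M_i=(m_i,m_i')\in\F_q^t\times\F_q^{t-1}$, and let $\theta_i\in\F_q$ be a key. The source $\sigma_i$ adds $\theta_i$ to the $i$-th entry of $m_i$ and sends the result to $a$. It sends $(m_i',\theta_i)$ to $b_i$, and $\sigma_0$ sends a uniform pad to $b_i$. Every intermediate node adds its inputs. The sink thus obtains $\sum_{i\geq1}M_i$ plus a function of the pads, and $\sigma_0$ privately sends it $M_0$ minus this function. The edges leaving the $b_i$'s are padded, and the edge leaving $a$ is masked by $(\theta_1,\ldots,\theta_t)$. So the rate $2-1/t$ is achievable.

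Now index the coordinates by $0,\ldots,t$, and let $U_{\sigma_i}=H_i$, $U_a=H_1\cap\cdots\cap H_t$, $U_{b_i}=H_0\cap H_i$ and $U_\gamma=H_0$. The private links cost nothing, each edge $(b_i,\gamma)$ costs $1$, and $(a,\gamma)$ is a frontier edge of cost $t$. By Theorem~\ref{thm:converse}, the linear capacity is $2-1/t$. The bounds in \eqref{eq:known1} are $1$ and $2$.
\end{example}

To treat a general network, we first restrict the wiretap sets. We say that $C\subseteq\cE$ \emph{shields} $W\subseteq\cE$ if it meets every path which starts at a source and ends with an edge of $W$. In this case $Y_W$ is a function of $Y_C$. We call $W$ \emph{irredundant} if no subset $W'\subseteq W$ is shielded by fewer than $|W'|$ edges. A smallest set shielding a given $W$ has at most $|W|$ edges. It is irredundant, since otherwise a part of it could be replaced by a smaller set. Hence, it suffices to check security for irredundant wiretap sets.

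We look for an internal code with the following properties.
\begin{enumerate}
\item[(P1)] Each $F_i$ has rank $k$.
\item[(P2)] For every irredundant $W$ with $|W|\leq r$, the linear system
\begin{equation}\label{eq:system}
P_e=z_e\bOne+\sum_{d\in\Out(\head(e))}K_{e,d}P_d\qquad(e\in\cE)
\end{equation}
has only the zero solution. The unknowns are column vectors $z_e\in\F^n$, with $z_e=0$ for $e\notin W$; matrices $P_e\in\F^{n\times s}$, whose $i$-th column is zero if $\tail(e)=\sigma_i$; and a matrix $P_*\in\F^{k\times s}$, whose rows lie in the $\F$-span of $Z$.
\end{enumerate}
The $i$-th column of \eqref{eq:system} describes a transmission in the reverse network. In it, $\gamma$ sends the $i$-th column of $P_*$, the errors $z_e$ occur on $W$, and $\sigma_i$ receives zero. Thus (P2) is the counterpart of the requirement in \cite{WXG24} that the message space intersect each error space trivially.

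\begin{lem}\label{lem:dual}
If (P1) and (P2) hold, then the scheme above is a secure linear code over $\F$.
\end{lem}
\begin{IEEEproof}
By (P1), $X_i$ can be taken to be a linear function of $M_i$ plus a uniform key in the left kernel of $F_i$. Then $Y_*=\sum_iM_i$, and $(X_1,\ldots,X_s)$ is uniform on its whole space.

Given column vectors $a\in\F^k$ and $z_e\in\F^n$, define $p_*=a$ and, from downstream to upstream,
\begin{equation}\label{eq:back}
p_e=z_e+\sum_{d\in\Out(\head(e))}K_{e,d}\,p_d.
\end{equation}
Multiply \eqref{eq:back} by $Y_e$ and sum over $e\in\cE$. For each $d\in\cE$ which does not leave a source, the term $Y_dp_d$ appears on both sides. After cancelling these terms, we get
\begin{equation}\label{eq:pairing}
\sum_{i=1}^s\sum_{e\in\Out(\sigma_i)}Y_ep_e=Y_*a+\sum_{e\in\cE}Y_ez_e.
\end{equation}

Suppose that $Y_W$ and $\zeta$ are dependent for some irredundant $W$ with $|W|\leq r$. Both are linear functions of a uniform vector, so some nonzero linear form in $\zeta$ is also a linear form in $Y_W$. In other words, there is an identity
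\[\sum_{i=1}^sM_ia_i+\sum_{e\in W}Y_ez_e=0,\]
in which the $k\times s$ matrix $(a_1,\ldots,a_s)$ is nonzero and has its rows in the span of $Z$. Put $z_e=0$ for $e\notin W$, and let $p_e^{(i)}$ be given by \eqref{eq:back} with $a=a_i$. Fix $i$ and set $X_j=0$ for all $j\neq i$. Then $M_j=0$ for $j\neq i$ and $M_i=Y_*$, so \eqref{eq:pairing} gives
\[\sum_{e\in\Out(\sigma_i)}Y_ep_e^{(i)}=0\quad\text{for every }X_i.\]
It follows that $p_e^{(i)}=0$ for all $e\in\Out(\sigma_i)$. Therefore, the matrices $P_e=(p_e^{(1)},\ldots,p_e^{(s)})$ form a solution of \eqref{eq:system} with $P_*\neq0$, which contradicts (P2).
\end{IEEEproof}

To obtain (P2), we use the following form of Theorem~\ref{thm:ncrank}. Reductions of this kind are familiar from quiver representations \cite{King94} and Brascamp--Lieb inequalities \cite{GGOW18}.

\begin{lem}\label{lem:hall}
Consider a finite bipartite graph with adjacency relation $\sim$. Each left vertex $j$ has a subspace $L_j\subseteq\F_q^s$ and a positive integer weight $a_j$, and each right vertex $l$ has a positive integer weight $b_l$. Suppose that
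\begin{equation}\label{eq:hall}
\sum_ja_j\dim V_j\leq\sum_lb_l\dim\Big(\sum_{j\sim l}V_j\Big)
\end{equation}
for all subspaces $V_j\subseteq L_j$. Then there is a positive integer $\mu_0$ such that, for every positive multiple $\mu$ of $\mu_0$, there are matrices $\Lambda_{l,j}\in\Omega^{\mu b_l\times\mu a_j}$ for which the system
\[\sum_{j\sim l}\Lambda_{l,j}P_j=0\qquad\text{for all }l\]
has only the zero solution. Here the unknown $P_j$ is a $\mu a_j\times s$ matrix with rows in the $\Omega$-span of $L_j$.
\end{lem}
\begin{IEEEproof}
Let $\cP$ be the direct sum, over all $j$, of $a_j$ copies of the $\Omega$-span of $L_j$. Let $\cQ$ be the direct sum, over all $l$, of $b_l$ copies of $\Omega^s$. For $j\sim l$, consider the maps $\cP\to\cQ$ which include one of the copies belonging to $j$ in one of the copies belonging to $l$, and vanish on the other summands. Let $\cB$ be the span of all these maps.

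We first show that no subspace is shrunk. The function $g(X)\eqdef\dim X-\dim\cB(X)$ satisfies
\[g(X+X')+g(X\cap X')\geq g(X)+g(X'),\]
so it has a unique largest maximizer $X^*$. Since $\cB$ is spanned by maps defined over $\F_q$, the space $X^*$ is invariant under the Frobenius map, and hence it has a basis over $\F_q$. Let $V_j\subseteq L_j$ be the span of the components of these basis vectors in the copies belonging to $j$. Then $\dim X^*$ is at most the left side of \eqref{eq:hall}, while $\dim\cB(X^*)$ equals the right side. Thus $g(X^*)\leq0$.

In particular, $\dim\cP\leq\dim\cQ$. Add a summand $\cP'$ to the domain to make the dimensions equal, and enlarge $\cB$ by all the maps $\cP'\to\cQ$. A subspace which is not contained in $\cP$ now has image $\cQ$, so there is still no shrunk subspace. Theorem~\ref{thm:ncrank} gives an invertible map for some $\mu_0$. Its restriction to $\cP\otimes\Omega^{\mu_0}$ is injective and has the required form. For a multiple of $\mu_0$, take block diagonal copies of the matrices $\Lambda_{l,j}$.
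\end{IEEEproof}

\begin{thm}\label{thm:main}
For every network $\cN$, every prime power $q$, every nonzero subspace $Z\subseteq\F_q^s$ and every $r\geq0$, we have
\[\Clin(\cN,Z,r)=\rho(\cN,Z,r).\]
Moreover, some secure linear code has exactly this rate.
\end{thm}
\begin{IEEEproof}
By Theorem~\ref{thm:converse}, it suffices to construct a code when $\rho>0$. Write $\rho=k/n$ with positive integers $k$ and $n$.

Fix an irredundant $W$ with $|W|\leq r$. We form a bipartite graph with the following left vertices:
\begin{itemize}
\item each $e\in\cE$, with weight $n$, where $L_e=H_i$ if $\tail(e)=\sigma_i$ and $L_e=\F_q^s$ otherwise;
\item the edge $*$, with weight $k$ and $L_*=Z$;
\item a vertex $\hat e$ for each $e\in\cE$, with weight $n$, where $L_{\hat e}=\spn{\bOne}$ if $e\in W$ and $L_{\hat e}=\{0\}$ otherwise.
\end{itemize}
There is one right vertex of weight $n$ for each $e\in\cE$. Its neighbors are $e$, $\hat e$ and the members of $\Out(\head(e))$.

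We verify \eqref{eq:hall}. Given subspaces $V_j\subseteq L_j$, let
\[U_v\eqdef\sum_{d\in\Out(v)}V_d.\]
This is a labeling with $U_\gamma=V_*\subseteq Z$. The right side of \eqref{eq:hall} minus its left side equals
\begin{equation}\label{eq:slack}
n\sum_{e\in\cE}\Big(\delta\big(V_e,\,U_{\head(e)}+V_{\hat e}\big)-\dim V_{\hat e}\Big)-k\dim U_\gamma.
\end{equation}
Since $V_e\subseteq U_{\tail(e)}$, replacing $V_e$ by $U_{\tail(e)}$ does not increase this expression. After the replacement, the summand for $e$ is $\delta(U_{\tail(e)},U_{\head(e)})-1$ if $e$ belongs to
\[W'\eqdef\{e\in W:\ V_{\hat e}=\spn{\bOne}\text{ and }\bOne\in U_{\tail(e)}+U_{\head(e)}\},\]
and it is $\delta(U_{\tail(e)},U_{\head(e)})$ otherwise. By Lemma~\ref{lem:frontier}, $\partial U$ shields $W'$. As $W$ is irredundant, we have $|W'|\leq\min\{r,|\partial U|\}$. So \eqref{eq:slack} is at least
\[n\,c_r(U)-k\dim U_\gamma.\]
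This is nonnegative by \eqref{eq:rho} if $U_\gamma\neq\{0\}$, and because $c_r(U)\geq0$ otherwise.

Let $\mu$ be a common multiple of the integers $\mu_0$ which Lemma~\ref{lem:hall} gives for the finitely many sets $W$. For each $W$, we obtain a system
\[\Lambda_{e,e}P_e+\Lambda_{e,\hat e}\,z_e\bOne+\sum_{d\in\Out(\head(e))}\Lambda_{e,d}P_d=0\qquad(e\in\cE)\]
with only the zero solution, where we have written $P_{\hat e}=z_e\bOne$. Some maximal minor of this system is a nonzero polynomial in the entries of the $\Lambda$'s. Since $\Omega$ is infinite, we may therefore assume that the square matrices $\Lambda_{e,e}$ and $\Lambda_{e,\hat e}$ are invertible. Put $K_{e,d}=-\Lambda_{e,e}^{-1}\Lambda_{e,d}$, and take $-\Lambda_{e,e}^{-1}\Lambda_{e,\hat e}z_e$ as the new unknown $z_e$. The system becomes \eqref{eq:system} with parameters $(\mu k,\mu n)$. Hence, for each $W$, there is a nonzero polynomial in the entries of the $K_{e,d}$'s, namely a maximal minor, whose nonvanishing implies (P2) for $W$.

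The same holds for (P1) and each $i$. Indeed, there are $h$ edge-disjoint paths from $\sigma_i$ to $\gamma$, and $\mu k\leq h\mu n$. Routing along these paths gives a matrix $F_i$ of rank $\mu k$.

The product of all these polynomials is nonzero at some point with coordinates in a finite extension $\F=\F_{q^m}$. By Lemma~\ref{lem:dual}, we get a secure linear $(\mu k,\mu n)$ code over $\F$. The sum and the security function have coefficients in $\F_q$, so identifying $\F$ with $\F_q^m$ turns it into a secure linear $(m\mu k,m\mu n)$ code over $\F_q$. Its rate is $\rho$.
\end{IEEEproof}

\begin{rmk}
The proof, together with Theorem~\ref{thm:converse}, shows that a positive rate $k/n\leq h$ is achievable by linear codes if and only if the space $\cB$ has no shrunk subspace for each irredundant $W$ with $|W|\leq r$. By \eqref{eq:rho}, only $n\leq s$ needs to be tried. Irredundance is a maximum flow test. Thus, by \cite{IQS18}, the linear capacity can be computed in polynomial time for each fixed $r$.
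\end{rmk}

\section{Bounds on Secure Computing Capacity}\label{Sec:capacity}
In this section, the codes need not be linear. We begin with target-function security, for which the upper bound in \eqref{eq:known2} turns out to be always tight.

\begin{thm}\label{thm:target}
For every network $\cN$, every $q$ and every $r\geq0$,
\[\Call(\cN,\spn{\bOne},r)=\Clin(\cN,\spn{\bOne},r)=\min\{h,(h_S-r)^+\}.\]
\end{thm}
\begin{IEEEproof}
Let $U$ be a labeling with $U_\gamma=\spn{\bOne}$. By Lemma~\ref{lem:frontier}, $\partial U$ meets every path from a source to $\gamma$. Hence $c(U)\geq|\partial U|\geq h_S$, and so $c_r(U)\geq(h_S-r)^+$. Theorem~\ref{thm:main} now gives the lower bound. For the upper bound, apply \eqref{eq:known2} to a cut of size $h$ with $W=\varnothing$, and to a cut $C$ of size $h_S$ with $I_C=S$ and $|W|=\min\{r,h_S\}$.
\end{IEEEproof}

For source security we need another upper bound. Let $\bOne_I$ be the indicator vector of $I\subseteq\{1,\ldots,s\}$. We call $U$ a \emph{partition labeling} if there is a partition of $\{1,\ldots,s\}$ into nonempty sets $I_1,\ldots,I_m$ such that each $U_v$ is spanned by some of the vectors $\bOne_{I_1},\ldots,\bOne_{I_m}$. For these labelings, the bound of Section~\ref{Sec:bound} holds for all codes.

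\begin{thm}\label{thm:partition}
If $U$ is a partition labeling with $\{0\}\neq U_\gamma\subseteq Z$, then
\[\Call(\cN,Z,r)\leq\frac{c_r(U)}{\dim U_\gamma}.\]
\end{thm}
\begin{IEEEproof}
Let $A_j\eqdef\{v:\bOne_{I_j}\in U_v\}$, and let $C_j$ be the set of edges with head in $A_j$ and tail outside $A_j$. Then $c(U)=\sum_j|C_j|$. A frontier edge $e$ belongs to at least one $C_j$, and $\tail(e)\in A_j$ whenever $e\notin C_j$.

Consider a secure $(k,n)$ code. Let $T_j$ consist of the messages and keys of the sources indexed by $I_j$, and let $T_{-j}$ consist of all the others. None of the sources indexed by $I_j$ lies in $A_j$. By induction from upstream to downstream, everything that a node $v\in A_j$ sends or decodes is a function of $T_{-j}$ and of the vectors $Y_d$ with $d\in C_j$ upstream of $v$. In particular,
\[\zeta'\eqdef\Big(\sum_{i\in I_l}M_i:\ \gamma\in A_l\Big)\]
is a function of $(T_{-j},Y_{C_j})$ for every $j$.

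Take $W\subseteq\partial U$ with $|W|=\min\{r,|\partial U|\}$. By security and the independence of the $T_j$'s, as in Han's inequality \cite{Han78},
\begin{align*}
H(Y_W)+k\dim U_\gamma=H(Y_W,\zeta')&=\sum_jI(Y_W,\zeta';T_j\mid T_1,\ldots,T_{j-1})\\
&\leq\sum_jI(Y_W,\zeta';T_j\mid T_{-j})\leq\sum_jH(Y_{W\cup C_j}\mid T_{-j}).
\end{align*}
Fix a topological order of the edges, and expand each entropy on the right by the chain rule in this order. There is one term for each pair $(j,e)$ with $e\in W\cup C_j$. If $e\notin C_j$, then $\tail(e)\in A_j$ and the term is zero. This leaves $c(U)$ terms, each at most $n$. Every $e\in W$ occurs in at least one of them, and we bound one such term by $H(Y_e\mid Y_d:d\in W,\ d<e)$ instead. These $|W|$ bounds add up to $H(Y_W)$. Therefore,
\[H(Y_W)+k\dim U_\gamma\leq H(Y_W)+n\big(c(U)-|W|\big),\]
which proves the theorem.
\end{IEEEproof}

The labeling in Example~\ref{ex:toy} is a partition labeling, so the rate $2-1/t$ is optimal among all codes. To apply Theorem~\ref{thm:partition} in general, we need to round a labeling to a partition labeling.

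\begin{lem}\label{lem:round}
Let $U$ be a labeling, and let $L\subseteq\F_q^s$ be a two-dimensional subspace containing $\bOne$. Then there is a partition labeling $U'$ with $\dim U'_\gamma=\dim(U_\gamma\cap L)$ and $c_r(U')\leq c_r(U)$.
\end{lem}
\begin{IEEEproof}
Adding $\spn{\bOne}$ to the first argument of $\delta(U_{\tail(e)},U_{\head(e)})$ lowers it by one if $e\in\partial U$, and leaves it unchanged otherwise. Hence
\[c_r(U)=\min_{|W|\leq r}\Big(\sum_{e\in W}\delta(U_{\tail(e)}+\spn{\bOne},U_{\head(e)})+\sum_{e\notin W}\delta(U_{\tail(e)},U_{\head(e)})\Big).\]
For any subspace $L_0$ containing $\bOne$, we have $\delta(A\cap L_0,B\cap L_0)\leq\delta(A,B)$ and $(A+\spn{\bOne})\cap L_0=(A\cap L_0)+\spn{\bOne}$. So intersecting all labels with $L_0$ does not increase $c_r$. We may thus assume that all labels lie in $L$. If $U_\gamma=\spn{\bOne}$, we intersect them with $\spn{\bOne}$ and obtain a partition labeling with a single part. Assume from now on that $U_\gamma\neq\spn{\bOne}$.

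Write $c_r(U)=\max\{c(U)-r,\bar c(U)\}$, where $\bar c(U)\eqdef c(U)-|\partial U|$. Since $\dim L=2$, the number $\bar c(U)$ counts the edges $e$ with $U_{\tail(e)}\subseteq\spn{\bOne}$ and $U_{\head(e)}\not\subseteq\spn{\bOne}$. We modify $U$ twice, without increasing $c$ or $\bar c$.

Let $\ell$ be the line $L\cap H_1$, and let $I\eqdef\{i:L\cap H_i=\ell\}$. Both $I$ and its complement $\bar I$ are nonempty. Replace the label $L$ by $L'\eqdef\spn{\bOne_I,\bOne_{\bar I}}$, the label $\ell$ by $\spn{\bOne_{\bar I}}$, and every line other than $\ell$ and $\spn{\bOne}$ by $\spn{\bOne_I}$. The conditions at the sources still hold. Dimensions and inclusions are preserved, so no edge costs more than before. Also, $\bar c$ is unchanged.

It remains to remove the label $\spn{\bOne}$. Let $N$ be the set of nodes with this label. It contains neither a source nor the sink. Let $x$ be the number of edges from nodes labeled $\{0\}$ to $N$, and let $y$ be the number of edges from $N$ to nodes labeled $L'$.
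\begin{enumerate}
\item If $y\leq x$, relabel $N$ by $\{0\}$. Then $\bar c$ is unchanged. Each of the $y$ edges costs one more, each of the $x$ edges costs one less, and no other edge costs more.
\item If $y>x$, relabel $N$ by $L'$. In both $c$ and $\bar c$, each of the $x$ edges contributes one more, each of the $y$ edges contributes one less, and no other edge contributes more.
\end{enumerate}
In either case, we obtain the required labeling for the partition $\{I,\bar I\}$.
\end{IEEEproof}

\begin{thm}\label{thm:source}
For every network $\cN$, every $q$ and every $r\geq0$,
\[\rho(\cN,\F_q^s,r)\leq\Call(\cN,\F_q^s,r)\leq s\cdot\rho(\cN,\F_q^s,r).\]
In particular, the sum can be computed with source security at a positive rate if and only if $\rho(\cN,\F_q^s,r)>0$. If $s\leq2$, then $\Call(\cN,\F_q^s,r)=\rho(\cN,\F_q^s,r)$.
\end{thm}
\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:main}. The case $s=1$ is covered by Theorem~\ref{thm:target}, and there is nothing more to prove if $\rho=h$. Otherwise, let $U$ attain the minimum in \eqref{eq:rho}. Choose a two-dimensional $L$ which contains $\bOne$ and a nonzero vector of $U_\gamma$. By Lemma~\ref{lem:round} and Theorem~\ref{thm:partition},
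\[\Call(\cN,\F_q^s,r)\leq\frac{c_r(U)}{\dim(U_\gamma\cap L)}=\rho\cdot\frac{\dim U_\gamma}{\dim(U_\gamma\cap L)}.\]
The last ratio is at most $s$, and it equals $1$ when $s=2$.
\end{IEEEproof}

\section{Nonlinear Codes for Source Security}\label{Sec:nonlinear}
Linear codes are known to be insufficient for general network coding \cite{DFZ05} and for sum networks with several sinks \cite{RD12}. For the sum at a single sink, they are optimal without a wiretapper, and also in the exact cases of Section~\ref{Sec:capacity}. In this section, we show that this fails under source security.

For a prime $p$, we define a network $\cN_p$ as follows. There is a source $\sigma_x$ for each point $x=(x_1,x_2)\in\Z_p^2$, and a node $v_{j,\alpha}$ for each $j\in\{1,2,3\}$ and $\alpha\in\Z_p$. Let
\[\pi_1(x)=x_1,\qquad\pi_2(x)=x_2,\qquad\pi_3(x)=x_1+x_2.\]
The source $\sigma_x$ has a private link to $v_{j,\pi_j(x)}$ for each $j$, and $\sigma_{(0,0)}$ also has a private link to $\gamma$. For each $j$, there is one edge $e_{j,\alpha}$ from $v_{j,\alpha}$ to $v_{j,0}$ for every $\alpha\neq0$, and one edge $e_{j,0}$ from $v_{j,0}$ to $\gamma$.

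\begin{thm}\label{thm:nonlinear}
Let $\Call$ and $\Clin$ be the capacities of $\cN_p$ over $\F_q$ under source security, with $r=3(p-1)$.
\begin{enumerate}
\item If $p\nmid q$, then $\Clin=\Call=2$.
\item If $p\mid q$, then $\Clin=3/2$.
\item If $q=p$, then
\[\frac{2m}{m+1}\leq\Call\leq2,\quad\text{where }J=\lfloor\log_2p\rfloor\text{ and }m=\Big\lfloor\frac{\log p}{2\log(J+2)}\Big\rfloor.\]
In particular, $\Call\geq8/5>\Clin$ for $p>2^{45}$, and $\Call\to2$ as $p\to\infty$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Let $W=\{e_{1,\alpha}:\alpha\neq0\}$ and $C=W\cup\{e_{2,0},e_{3,0}\}$. Then $D_W=\{\sigma_x:x_1\neq0\}\subseteq I_C$, so \eqref{eq:known1} gives $\Call\leq2$ over every field.

Our codes consist of rounds, each of which uses the network once. In every round, $\sigma_{(0,0)}$ privately gives a fresh pad to $v_{j,0}$ and to $\gamma$, for each $j$, and this pad hides the symbol on $e_{j,0}$. Let $y_{j,\alpha}$ be the symbol on $e_{j,\alpha}$, and let $y\eqdef(y_{j,\alpha}:1\leq j\leq3,\ \alpha\neq0)$. To prove security, it suffices to show that the vectors $y$ of all the rounds are jointly independent of the messages.

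In a \emph{basic round}, each source $\sigma_x$ has two input symbols $w_{x,1},w_{x,2}$ and a fresh key $\kappa_x\in\F_q$. It sends
\[w_{x,1}+\kappa_x,\qquad w_{x,2}+\kappa_x,\qquad\kappa_x\]
to $v_{1,\pi_1(x)}$, $v_{2,\pi_2(x)}$ and $v_{3,\pi_3(x)}$, respectively. Every intermediate node adds its inputs. By subtracting its third symbol from the first two, the sink obtains $\sum_xw_{x,1}$ and $\sum_xw_{x,2}$.

Consider a linear form $\sum_{j,\alpha}z_j(\alpha)y_{j,\alpha}$, and put $z_j(0)=0$. The form is free of the keys $\kappa_x$ exactly when
\[z_1(x_1)+z_2(x_2)+z_3(x_1+x_2)=0\quad\text{for all }x\in\Z_p^2.\]
By setting $x_1=0$ and $x_2=0$ in turn, we see that this holds if and only if $z_1=z_2=-z_3$ is an additive homomorphism from $\Z_p$ to $\F_q$. If $p\nmid q$, the only such homomorphism is zero. Then $y$ is uniform given the inputs, and one basic round is a secure linear code of rate $2$. This proves the first statement.

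Assume from now on that $p\mid q$. The forms which are free of the keys are the multiples of
\begin{equation}\label{eq:leak}
\Lambda(y)\eqdef\sum_{\alpha\neq0}\alpha\,(y_{1,\alpha}+y_{2,\alpha}-y_{3,\alpha})=\sum_x(x_1w_{x,1}+x_2w_{x,2}).
\end{equation}
Thus the keys $\kappa_x$ add to $y$ a uniform element of the kernel of $\Lambda$, and only $\Lambda(y)$ remains to be masked.

For a linear code of rate $3/2$, let $\theta_x\in\F_q$ be another key of $\sigma_x$. Run two basic rounds, with inputs $(M_{x,1}+\theta_x,M_{x,2})$ and $(M_{x,3},\theta_x)$. The sink recovers all three sums. The two values of $\Lambda$ are masked by $\sum_xx_1\theta_x$ and $\sum_xx_2\theta_x$, which are jointly uniform. For the converse, regard the vectors in $\F_q^s$ as functions from $\Z_p^2$ to $\F_q$, and let
\[U_{\sigma_x}=\{u:u(x)=0\},\qquad U_{v_{j,\alpha}}=\spn{\pi_j-\alpha\bOne},\qquad U_\gamma=\spn{\pi_1,\pi_2}.\]
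The private links cost nothing. Each $e_{j,\alpha}$ costs $1$, and the $r$ of them with $\alpha\neq0$ lie in the frontier. So $c_r(U)=3$ and $\dim U_\gamma=2$. By Theorem~\ref{thm:converse}, $\Clin\leq3/2$, which proves the second statement.

Finally, let $q=p$. We will mask $\Lambda(y)$ perfectly by adding only small integers, which are cheap to remove at the sink. For $1\leq i\leq J$, let $\alpha_i\eqdef\lfloor p/2^i\rfloor$. These are distinct nonzero elements of $\Z_p$. A \emph{masked round} is a basic round on two message symbols, with the following changes. The source $\sigma_{(\alpha_i,1)}$ gives a fresh uniform bit $b_i$ to both $v_{1,\alpha_i}$ and $v_{2,1}$. The source $\sigma_{(0,1)}$ gives a fresh uniform integer $\xi\in\{0,\ldots,p-1\}$ to $v_{2,1}$. The node $v_{2,1}$ computes the integers
\[T\eqdef\Big\lfloor\frac{1}{2^J}\Big(p\sum_{i=1}^Jb_i2^{J-i}+\xi\Big)\Big\rfloor,\qquad\varphi\eqdef T-\sum_{i=1}^Jb_i\alpha_i.\]
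Then $v_{1,\alpha_i}$ adds $b_i$ to its output, and $v_{2,1}$ adds $\varphi$ to its output.

The integer in the inner parentheses is uniform on $\{0,\ldots,p2^J-1\}$, so $T$ is exactly uniform on $\{0,\ldots,p-1\}$. The changes increase $\Lambda(y)$ by $\sum_i\alpha_ib_i+\varphi=T$, and they are independent of the keys $\kappa_x$. Hence $y$ is uniform given the messages. The sink obtains the two sums with the offsets $\lambda\eqdef\sum_ib_i$ and $\varphi$. Since $\xi<2^{J+1}$ and
\[\varphi=\Big\lfloor\sum_{i=1}^Jb_i\Big(\frac{p}{2^i}-\alpha_i\Big)+\frac{\xi}{2^J}\Big\rfloor,\]
both offsets lie in $\{0,\ldots,D-1\}$, where $D\eqdef J+2$.

Run $m$ masked rounds, indexed by $t=0,\ldots,m-1$. Their offsets are the base-$D$ digits of
\[N\eqdef\sum_t\big(\lambda^{(t)}D^{2t}+\varphi^{(t)}D^{2t+1}\big)<D^{2m}\leq p.\]
We have $N=N_0+N_1+\cdots+N_J$, where $v_{2,1}$ knows $N_0\eqdef\sum_t\varphi^{(t)}D^{2t+1}$, and $v_{1,\alpha_i}$ knows $N_i\eqdef\sum_tb_i^{(t)}D^{2t}$ for $i\geq1$.

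One more round delivers $N$. For $i\geq1$, the source $\sigma_{(\alpha_i,0)}$ gives a fresh key $\eta_i\in\F_p$ to $v_{1,\alpha_i}$ and $v_{2,0}$. The source $\sigma_{(0,1)}$ gives a fresh key $\eta_0$ to $v_{2,1}$ and $v_{1,0}$. For $0\leq i\leq J$, the node which knows $N_i$ sends $N_i+\eta_i$, and the other entries of $y$ are zero. This $y$ is independent of the messages and of the earlier rounds. The nodes $v_{1,0}$ and $v_{2,0}$ send, under their pads,
\[\sum_{i=1}^J(N_i+\eta_i)-\eta_0\qquad\text{and}\qquad(N_0+\eta_0)-\sum_{i=1}^J\eta_i,\]
respectively. The sink adds these two symbols and gets $N$ modulo $p$, hence $N$ itself. It then removes all the offsets. No private link carries more than three symbols in a round, so we have a secure $(2m,m+1)$ code.

Clearly $m\to\infty$ as $p\to\infty$. If $J\geq45$, then $(J+2)^8\leq2^J\leq p$, and so $m\geq4$.
\end{IEEEproof}

\end{document}
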